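# Secure private linear computation on graphs: optimal share size and the asymptotic capacity with MDS-coded storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Jia determined the asymptotic capacity of $X$-secure $T$-private linear computation with graph-based storage. Their shares can be much larger than the messages, and they asked whether this is necessary. We show that it is not. For every storage pattern of positive capacity, shares of the same size as the messages attain the capacity, and no smaller maximum share size does. We also determine the asymptotic capacity for every storage pattern with MDS-coded storage, allowing class-dependent thresholds and unresponsive or Byzantine servers. The converse covers nonlinear codes and schemes. As a special case it proves the conjectured asymptotic capacity of private information retrieval from MDS-coded colluding servers.

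## 1. Previous results and what is new

**Graph-based storage.** Jia and Jafar [2] gave a linear-programming upper bound on the asymptotic capacity of $X$-secure $T$-private information retrieval (PIR) when each class of messages is confined to a subset of the servers. Jia and Jia [1] proved that this bound is attained, even for private linear computation.

Their scheme merges virtual servers, so for $X\ge1$ a real server may hold many message-sized shares of one message. They call the necessity of this overhead "perhaps one of the most important open problems" left by their work. For class-dependent thresholds they give an achievable rate without a converse.

A later paper [3] gives an achievable trade-off between storage and communication. We have not been able to compare with its full text. Theorem 1 below determines the asymptotic optimum over all schemes with separately MDS-coded messages.

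**Coded storage on all servers.** Suppose each of $N$ servers stores a $1/c$ fraction of each of $K$ messages under an MDS code. Let $T$ servers collude, $U$ be unresponsive and $B$ be Byzantine. Counting downloads from responding servers only, the rate

$$1-\frac{c+X+T+2B-1}{N-U}\tag{1}$$

is achievable. This is due to Freij-Hollanti et al. [4] for $X=U=B=0$, to Tajeddine et al. [5] for $X=0$, and to Jia and Jafar [6] in general.

The optimality of (1) as $K\to\infty$ was conjectured in [4] and [5] for their settings, and in [6] for $U=B=0$. Sun and Jafar [7] disproved the finite-$K$ version of the conjecture in [4], leaving the asymptotic version open. Matching converses were known in cases with $c=1$ or $T=1$ (see [8–11]), and for the restricted classes of strongly linear schemes and linear full support-rank schemes [10, 11]. The October 2026 paper [11] still needs the latter restrictions when $c,T>1$.

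**New results.**

- Theorem 1 extends the capacity theorem of [1] to MDS-coded storage of every dimension, class-dependent thresholds and faulty servers. It has an explicit error term for finitely many messages.
- Theorem 2 answers the storage question of [1] and proves a matching lower bound on share size.
- Corollary 3 proves the asymptotic conjectures of [4, 5, 6], with no linearity or rank assumption.

## 2. Model and theorems

Entropies are in $q$-ary units. For $D\in\mathbb R^N$ and $\mathcal S\subseteq[N]$, write $D(\mathcal S)=\sum_{n\in\mathcal S}D_n$.

**Storage.** There are $N$ servers and $M$ classes of messages. Class $m$ has:

- $K_m$ messages $W_{m,k}$, each uniform on $\mathbb F_q^L$;
- a server set $\mathcal R_m\subseteq[N]$ of size $\rho_m$;
- thresholds $0\le X_m<\rho_m$ and $T_m\ge1$.

Server $n\in\mathcal R_m$ holds a share $Y_{m,k,n}$ of $W_{m,k}$, and $S_n$ denotes all its shares. Messages are encoded separately, meaning that the tuples $(W_{m,k},(Y_{m,k,n})_n)$ are mutually independent. The shares of a class-$m$ message determine it, and any $X_m$ of them are independent of it. We call the messages and shares together the *data*. The normalized share size is

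$$\sigma_{m,n}=\frac1{K_mL}\sum_{k}H(Y_{m,k,n}).$$

With no further condition, the storage is *unrestricted*. Given integers $1\le c_m\le\rho_m-X_m$, the storage is *$\mathbf c$-MDS* if any $X_m+c_m$ shares determine a class-$m$ message and $\sigma_{m,n}\le1/c_m$ for all $m$ and $n\in\mathcal R_m$. Linearity is not assumed.

**Computation.** The user has independent uniform coefficients $\lambda_{m,k,\ell}\in\mathbb F_q$ and wants

$$\Big(\sum_{m,k}\lambda_{m,k,\ell}\,W_{m,k}(\ell)\Big)_{\ell\in[L]}.$$

The user's state $\Theta$ consists of the coefficients, private randomness and queries $Q_1,\dots,Q_N$. It is independent of the data. The queries to any set of at most $T_m$ servers are jointly independent of the class-$m$ coefficients.

The prescribed answer of server $n$ is $A_n=\phi_n(Q_n,S_n)$. Decoding must always succeed when at most $U$ answers are missing and at most $B$ others are altered arbitrarily. Put $e=U+2B$.

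Let $D_nL$ be the expected length of $A_n$. The converses use only the standard bound $H(A_n\mid Q_n)\le D_nL$. The rate is $R=1/D([N])$. The capacity $C$ is the supremum of $R$ over $q$, $L$, admissible storage codes and schemes.

Unrestricted storage with $X_m=X$, $T_m=T$ and $e=0$ is the model of [1]. That paper also requires queries to be generated independently for each message. Our scheme does this, and our converses do not need it.

With a common privacy threshold, all the results below hold equally for PIR, where the user wants a single message. The scheme is private for every distribution of coefficients, and the converse proofs apply unchanged.

For positive integers $\mathbf s=(s_1,\dots,s_M)$, define

$$\mathcal D(\mathbf s)=\big\{D\in\mathbb R_{\ge0}^N:\ D(\mathcal F)\ge1\ \text{ for all } m \text{ and all } \mathcal F\subseteq\mathcal R_m \text{ with } |\mathcal F|=(\rho_m-s_m)^+\big\},$$

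$$C^*(\mathbf s)=\max_{D\in\mathcal D(\mathbf s)}\frac1{D([N])}.$$

If some $\rho_m\le s_m$, then $\mathcal D(\mathbf s)$ is empty and we set $C^*(\mathbf s)=0$. The main theorem of [1] says that the asymptotic capacity in its model is $C^*(X+T,\dots,X+T)$.

**Theorem 1 (MDS storage).** Let $s_m=X_m+T_m+c_m-1+U+2B$. For every storage pattern and all $K_1,\dots,K_M$, the capacity with $\mathbf c$-MDS storage satisfies

$$C^*(\mathbf s)\ \le\ C\ \le\ C^*(\mathbf s)+\max_m\frac{c_m}{K_m}.$$

Hence the asymptotic capacity is $C^*(\mathbf s)$. Moreover, every rational $D\in\mathcal D(\mathbf s)$ is attained with Reed–Solomon storage. Each server in $\mathcal R_m$ stores $L/c_m$ symbols and receives $L$ query symbols per class-$m$ message.

**Theorem 2 (optimal share size).** Let storage be unrestricted, and let $s_m=X_m+T_m+U+2B$. Then

$$C^*(\mathbf s)\le C\le C^*(\mathbf s)+\max_m 1/K_m.$$

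If $C^*(\mathbf s)>0$, the following also hold.

(a) Rate $C^*(\mathbf s)$ is attained with $\sigma_{m,n}=1$ for all $m$ and $n\in\mathcal R_m$. This is the storage cost of plain replication.

(b) Every sequence of schemes with $\min_mK_m\to\infty$ and $R\to C^*(\mathbf s)$ satisfies $\liminf\max_{m,n}\sigma_{m,n}\ge1$.

For instance, the 14-server example of [1] attains rate $5/22$ by storing $20L$, $20L$, $18L$ and $14L$ symbols per message in its four classes. We attain the same rate with $4L$, $5L$, $6L$ and $7L$. The upload falls by the same factors.

**Corollary 3 (PIR from coded colluding servers).** Let $M=1$, $\mathcal R_1=[N]$ and $s=X+T+c-1+U+2B<N$. With $K$ messages and $c$-MDS storage,

$$\frac{N-s}{N}\ \le\ C\ \le\ \frac{N-s+cT/K}{N}.$$

If only downloads from the $N-U$ responding servers are counted, both denominators become $N-U$. In that convention the asymptotic capacity is (1).

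## 3. The scheme

We use packed Shamir sharing [12] and multiply shares by query polynomials, as in [4, 6, 9]. The answers are residues of rational functions, a form of the dual Reed–Solomon structure used in [1, 2].

The new step handles unequal downloads. We divide the download into layers that all reuse the same stored shares. One mixing matrix then lets the user decode all classes at once.

Take $\mathbf s$ as in Theorem 1 and fix a rational $D\in\mathcal D(\mathbf s)$. Choose $L$ divisible by every $c_m$ and such that every $\tau_n=LD_n$ is an integer. Choose a field with

$$q\ge\max(N+L,\ M+1),$$

and distinct elements $\alpha_1,\dots,\alpha_N,f_1,\dots,f_L\in\mathbb F_q$.

### 3.1 Layers and the mixing matrix

Let $J=\max_n\tau_n$. For $j\in[J]$, define

$$\mathcal R_{m,j}=\{n\in\mathcal R_m:\tau_n\ge j\},\qquad d_{m,j}=(|\mathcal R_{m,j}|-s_m)^+,\qquad \Pi_{m,j}(x)=\prod_{n\in\mathcal R_{m,j}}(x-\alpha_n).$$

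Order $\mathcal R_m$ by nonincreasing $\tau_n$, and let $\mathcal F$ consist of its last $\rho_m-s_m$ servers. Each $\mathcal R_{m,j}$ is an initial segment of this order, so $d_{m,j}=|\mathcal R_{m,j}\cap\mathcal F|$. Therefore

$$\sum_{j}d_{m,j}=\sum_{n\in\mathcal F}\tau_n\ge L.\tag{2}$$

**Lemma 4.** There are a matrix $G\in\mathbb F_q^{L\times J}$ and polynomials $p_{m,\ell,j}$ of degree less than $d_{m,j}$ (zero if $d_{m,j}=0$) such that, for all $m\in[M]$ and $\ell,\ell'\in[L]$,

$$\sum_{j=1}^J G_{\ell',j}\,\frac{p_{m,\ell,j}(f_{\ell'})}{\Pi_{m,j}(f_{\ell'})}=\mathbf 1[\ell=\ell'].\tag{3}$$

*Proof.* Treat the entries of $G$ as indeterminates and fix $m$. By (2), there are integers $0\le d'_j\le d_{m,j}$ with sum $L$. Let $\Phi_m(G)$ be the $L\times L$ matrix with rows indexed by $\ell'\in[L]$, columns indexed by pairs $(j,i)$ with $0\le i<d'_j$, and entries

$$G_{\ell',j}\,\frac{f_{\ell'}^{\,i}}{\Pi_{m,j}(f_{\ell'})}.$$

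Each indeterminate occurs in at most one row, so $\det\Phi_m(G)$ has degree at most one in it.

This determinant is a nonzero polynomial. To see this, partition $[L]$ into sets $\mathcal L_j$ of sizes $d'_j$ and substitute $G_{\ell',j}=\mathbf 1[\ell'\in\mathcal L_j]$. After a row permutation the matrix is block diagonal. Each block is a square Vandermonde matrix on distinct points, with rows scaled by nonzero constants.

Thus $\prod_m\det\Phi_m(G)$ is nonzero and has degree at most $M<q$ in each variable. It is therefore nonzero at some $G\in\mathbb F_q^{L\times J}$. For this $G$, read the coefficients of $(p_{m,\ell,j})_j$ from column $\ell$ of $\Phi_m(G)^{-1}$. ∎

The matrix $G$ and these polynomials are fixed and public.

### 3.2 Storage and queries

For class $m$, partition $[L]$ into blocks of size $c_m$. For each message $W_{m,k}$ and each block, independently choose a uniform polynomial $P$ of degree less than $X_m+c_m$, subject to

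$$P(f_\ell)=W_{m,k}(\ell)\quad\text{for all $\ell$ in the block}.$$

Server $n\in\mathcal R_m$ stores $P(\alpha_n)$. By interpolation, any $X_m$ of these values are uniform and independent of the message, and any $X_m+c_m$ of them determine $P$. Each server stores $L/c_m$ symbols per message, so the storage is $\mathbf c$-MDS. Write $P_{m,k,\ell}$ for the polynomial of the block containing $\ell$.

For each $(m,k,\ell)$, the user independently chooses a uniform polynomial $g_{m,k,\ell}$ of degree at most $T_m$, subject to

$$g_{m,k,\ell}(f_\ell)=\lambda_{m,k,\ell}.$$

The user sends $g_{m,k,\ell}(\alpha_n)$ to each $n\in\mathcal R_m$. Any $T_m$ of these values are uniform whatever the coefficient is. Since the polynomials are chosen independently, privacy holds.

### 3.3 Answers and decoding

Put $h_{m,\ell}=\sum_kg_{m,k,\ell}P_{m,k,\ell}$. Then

$$\deg h_{m,\ell}\le s_m-e,\qquad h_{m,\ell}(f_\ell)=\sum_k\lambda_{m,k,\ell}W_{m,k}(\ell).$$

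Every server $n\in\mathcal R_m$ can compute $h_{m,\ell}(\alpha_n)$. Server $n$ returns the $\tau_n$ symbols

$$a_{n,j}=\sum_{m:\,n\in\mathcal R_m}\ \sum_{\ell=1}^L\frac{p_{m,\ell,j}(\alpha_n)}{\Pi_{m,j}'(\alpha_n)}\,h_{m,\ell}(\alpha_n),\qquad 1\le j\le\tau_n.$$

The denominators are nonzero because $\alpha_n$ is a simple root of $\Pi_{m,j}$.

Whenever $p_{m,\ell,j}\neq0$, we have

$$\deg(p_{m,\ell,j}h_{m,\ell})\le(d_{m,j}-1)+(s_m-e)=\deg\Pi_{m,j}-e-1.\tag{4}$$

Partial fractions therefore give

$$\Psi_j(x):=\sum_{m,\ell}\frac{p_{m,\ell,j}(x)\,h_{m,\ell}(x)}{\Pi_{m,j}(x)}=\sum_{n:\,\tau_n\ge j}\frac{a_{n,j}}{x-\alpha_n}.\tag{5}$$

*Correcting faults.* Expand (5) in powers of $x^{-1}$. By (4), the coefficients of $x^{-1},\dots,x^{-e}$ vanish, so

$$\sum_{n:\,\tau_n\ge j}a_{n,j}\alpha_n^i=0\qquad(0\le i<e).$$

These Vandermonde equations have no nonzero solution of Hamming weight at most $e=U+2B$. The user can thus correct $U$ erasures and $B$ errors in each layer, and so learns every $\Psi_j$.

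*Recovering the output.* For each $\ell'\in[L]$, equations (5) and (3) give

$$\sum_jG_{\ell',j}\Psi_j(f_{\ell'})
=\sum_{m,\ell}h_{m,\ell}(f_{\ell'})\,\mathbf 1[\ell=\ell']
=\sum_{m,k}\lambda_{m,k,\ell'}W_{m,k}(\ell').$$

The download vector is exactly $D$. If $\mathcal D(\mathbf s)$ is nonempty, the linear program has a rational optimum, so rate $C^*(\mathbf s)$ is attained. This proves the achievability claims of Theorem 1. Taking all $c_m=1$ proves those of Theorem 2.

**Example.** Take $X=T=1$, $c_m=1$, $e=0$, $\mathcal R_1=\{1,2,3,5\}$ and $\mathcal R_2=\{3,4,6\}$, as in [1]. An optimum is $L=2$ and $\tau=(1,1,2,2,1,2)$. Then $(d_{1,1},d_{1,2})=(2,0)$ and $(d_{2,1},d_{2,2})=(1,1)$. The two determinants in Lemma 4 are nonzero multiples of $G_{1,1}G_{2,1}$ and $\det G$. Hence $G=\begin{pmatrix}1&0\\1&1\end{pmatrix}$ gives rate $2/9$ with no storage overhead.

## 4. Converses

### 4.1 Basic facts

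Consider any scheme. Fix a class $m$ and drop its index. Let $O$ denote the data of all other classes. Write

$$Y_n=(Y_{k,n})_{k\in[K]},\qquad Y_{\mathcal S}=(Y_n)_{n\in\mathcal S},\qquad Y_{k,\mathcal S}=(Y_{k,n})_{n\in\mathcal S}.$$

*Experiment $k$* is the scheme conditioned on the class-$m$ coefficients selecting $W_k$. That is, they equal one on every symbol of $W_k$ and zero on the other messages of the class. For PIR, experiment $k$ is simply a request for $W_k$. In every experiment the data have their original distribution and are independent of $\Theta$.

Fix $\mathcal X\subseteq\mathcal R$ with $|\mathcal X|=X$. Let $H_k$ and $I_k$ denote entropy and mutual information in experiment $k$, **always conditioned on $(\Theta,O,Y_{\mathcal X})$**. Under this conditioning, $A_n$ is a function of $Y_n$ for each $n\in\mathcal R$.

**Lemma 5.**

(i) The messages $W_1,\dots,W_K$ are conditionally independent and uniform.

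(ii) An entropy or mutual information involving only data and the answers of at most $T$ servers has the same value in every experiment.

(iii) $H_k(A_{\mathcal S})\le D(\mathcal S)L$ for every $\mathcal S$.

(iv) If $|\mathcal Z|\le e$, then $H_k(W_k\mid A_{\mathcal R\setminus(\mathcal X\cup\mathcal Z)})=0$.

*Proof.* Part (i) follows from separate encoding, $X$-security, and the independence of $\Theta$ from the data.

For (ii), let $V$ be any function of the data and let $|\mathcal T|\le T$. Since $\Theta$ is independent of the data, $H_k(A_{\mathcal T},V)$ is the expectation of $\psi(Q_{\mathcal T})$ in experiment $k$, where

$$\psi(u)=H\big((\phi_n(u_n,S_n))_{n\in\mathcal T},\,V\ \big|\ O,Y_{\mathcal X}\big).$$

By privacy, the law of $Q_{\mathcal T}$ does not depend on $k$. Every quantity in (ii) is a signed sum of such joint entropies. Note that $V$ may include the shares of any number of servers.

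For (iii), since $T\ge1$, each $Q_n$ has its unconditioned law in every experiment. Thus $H_k(A_n)\le H(A_n\mid Q_n)\le D_nL$. Now use subadditivity.

Part (iv) is the standard argument for Byzantine servers (see [10]). Split $\mathcal Z$ into sets $\mathcal Z_0,\mathcal Z_1,\mathcal Z_2$ of sizes at most $U,B,B$. Fix $\Theta$, and suppose two data realizations give the same prescribed answers outside $\mathcal Z$. Erase the answers on $\mathcal Z_0$, use the first realization's answers on $\mathcal Z_1$, and use the second's on $\mathcal Z_2$. The resulting received word is admissible for both realizations, so their desired outputs agree.

Hence $\Theta$ and the answers outside $\mathcal Z$ determine the output. The output, $\Theta$ and $O$ determine $W_k$. Finally, the conditioning already determines the answers from $\mathcal X$ and from outside $\mathcal R$. ∎

We also use the standard inequality

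$$\sum_k I(V_k;A\mid Z)\le I(V_1,\dots,V_K;A\mid Z)\le H(A),\tag{6}$$

which holds when $V_1,\dots,V_K$ are independent given $Z$.

### 4.2 MDS storage

Privacy constrains only $T$ queries at a time, but we need to control $c+T-1$ answers. We split the information in those answers into $c$ terms, each of which involves only $T$ answers.

**Proposition 6.** Suppose the storage is $\mathbf c$-MDS, and let

$$\mathcal R=\mathcal X\sqcup\mathcal C\sqcup\mathcal E\sqcup\mathcal Z\sqcup\mathcal F$$

with $|\mathcal X|=X$, $|\mathcal C|=c$, $|\mathcal E|\le T-1$ and $|\mathcal Z|\le e$. Then

$$D(\mathcal F)+\frac{D(\mathcal C)+c\,D(\mathcal E)}{K}\ \ge\ 1.\tag{7}$$

*Proof.* The shares on $\mathcal X\cup\mathcal C$ determine the messages. Lemma 5(i) and the share-size bound give, in every experiment $k$,

$$KL=H_k(W_1,\dots,W_K)\le H_k(Y_{\mathcal C})\le\sum_{i\in\mathcal C}\sum_{k'=1}^KH_k(Y_{k',i})\le KL.$$

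Equality holds throughout. Therefore

$$\text{the $cK$ shares } Y_{k',i}\ \ (k'\in[K],\ i\in\mathcal C)\ \text{ are conditionally mutually independent.}\tag{8}$$

By parts (i), (iv) and (iii) of Lemma 5, and since $Y_{k,\mathcal C}$ determines $W_k$ under the conditioning,

$$L=I_k(W_k;A_{\mathcal C\cup\mathcal E\cup\mathcal F})\le I_k(Y_{k,\mathcal C};A_{\mathcal C\cup\mathcal E})+D(\mathcal F)L.\tag{9}$$

Next,

$$\begin{aligned}
I_k(Y_{k,\mathcal C};A_{\mathcal C\cup\mathcal E})
&=\sum_{i\in\mathcal C}I_k\big(Y_{k,i};A_{\mathcal C\cup\mathcal E}\ \big|\ (Y_{k,i'})_{i'\in\mathcal C,\ i'<i}\big)\\
&\le\sum_{i\in\mathcal C}I_k\big(Y_{k,i};A_{\mathcal C\cup\mathcal E},Y_{\mathcal C\setminus\{i\}}\big)\\
&=\sum_{i\in\mathcal C}I_k\big(Y_{k,i};A_{\mathcal C\cup\mathcal E}\ \big|\ Y_{\mathcal C\setminus\{i\}}\big)\\
&=\sum_{i\in\mathcal C}I_k\big(Y_{k,i};A_{\mathcal E\cup\{i\}}\ \big|\ Y_{\mathcal C\setminus\{i\}}\big)\\
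&=\sum_{i\in\mathcal C}I_1\big(Y_{k,i};A_{\mathcal E\cup\{i\}}\ \big|\ Y_{\mathcal C\setminus\{i\}}\big).
\end{aligned}$$

The first two lines use the chain rule and monotonicity of mutual information. The third uses (8). The fourth holds because $Y_{\mathcal C\setminus\{i\}}$ determines $A_{\mathcal C\setminus\{i\}}$. The last is Lemma 5(ii), since $|\mathcal E\cup\{i\}|\le T$.

All terms now refer to experiment 1. Sum over $k$ and apply (6), which is valid by (8):

$$\sum_{k=1}^KI_k(Y_{k,\mathcal C};A_{\mathcal C\cup\mathcal E})\le\sum_{i\in\mathcal C}H_1(A_{\mathcal E\cup\{i\}})\le\big(D(\mathcal C)+c\,D(\mathcal E)\big)L.$$

Summing (9) over $k$ and dividing by $KL$ gives (7). ∎

**Proof of the upper bound in Theorem 1.** Put $\eta=\max_mc_m/K_m$ and consider a scheme of rate $R$. If $R\le\eta$, there is nothing to prove, so assume $R>\eta$.

Take any $m$ and any $\mathcal F\subseteq\mathcal R_m$ of size $(\rho_m-s_m)^+$. Its complement in $\mathcal R_m$ has size $\min(\rho_m,s_m)$, which lies between $X_m+c_m$ and $s_m$. The complement can therefore be partitioned as in Proposition 6. Since $D(\mathcal C)+c_mD(\mathcal E)\le c_m/R$, we obtain

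$$D(\mathcal F)\ge1-\eta/R.$$

Thus $D/(1-\eta/R)\in\mathcal D(\mathbf s)$. Its coordinates sum to $1/(R-\eta)$, so $R-\eta\le C^*(\mathbf s)$. ∎

**Proof of Corollary 3.** For the lower bound, take $D_n=1/(N-s)$ in Theorem 1.

For the upper bound, fix a set $\mathcal U$ of $U$ servers. Average (7) over all partitions with $\mathcal U\subseteq\mathcal Z$, $|\mathcal Z|=e$ and $|\mathcal E|=T-1$. Since $|\mathcal F|=N-s$ and $|\mathcal C|+c|\mathcal E|=cT$, this gives

$$\frac{D([N]\setminus\mathcal U)}{N-U}\Big(N-s+\frac{cT}{K}\Big)\ge1.$$

This is the bound when only responding servers are counted. Averaging over $\mathcal U$ gives the bound with denominator $N$. ∎

**Remark (vanishing error).** Suppose $B=0$ and decoding fails with probability at most $P_e$ in each experiment and for each erasure pattern. Fano's inequality replaces the zero in Lemma 5(iv) by an upper bound $P_eL+1$. The right side of (7) becomes $1-P_e-1/L$. Public randomness can be included in every query. The upper bounds of Theorem 1 and Corollary 3 therefore also hold for the vanishing-error definition of capacity in [7].

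### 4.3 Unrestricted storage and share size

The first assertion below recovers the asymptotic converse of [2]. The second is the new storage bound. For ordinary PIR at its exact finite-$K$ capacity, a related storage bound is due to Tian [13].

**Proposition 7.** Let storage be unrestricted, and let

$$\mathcal R=\mathcal X\sqcup\mathcal T\sqcup\mathcal Z\sqcup\mathcal F$$

with $|\mathcal X|=X$, $|\mathcal T|\le T$ and $|\mathcal Z|\le e$. Put

$$\varepsilon=D(\mathcal F)-1+D(\mathcal T)/K.$$

Then $\varepsilon\ge0$, and every $n\in\mathcal T$ satisfies

$$\sigma_n\ \ge\ 1-|\mathcal F|\,\varepsilon-\frac{1+D(\mathcal T)}{K}.\tag{10}$$

*Proof.* Lemma 5 and (6) give

$$\sum_kI_k(W_k;A_{\mathcal T})=\sum_kI_1(W_k;A_{\mathcal T})\le D(\mathcal T)L.$$

Choose $r\in[K]$ with $I_r(W_r;A_{\mathcal T})\le D(\mathcal T)L/K$. By Lemma 5(iv) and the chain rule,

$$L=I_r(W_r;A_{\mathcal T})+H_r(A_{\mathcal F}\mid A_{\mathcal T})-H_r(A_{\mathcal F}\mid A_{\mathcal T},W_r).$$

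Hence

$$H_r(A_{\mathcal F}\mid A_{\mathcal T},W_r)\le\varepsilon L.\tag{11}$$

In particular, $\varepsilon\ge0$.

Fix $n\in\mathcal T$ and put $\mathcal E=\mathcal T\setminus\{n\}$. Since $Y_n$ determines $A_n$, inequality (11) implies

$$H_r(A_t\mid A_{\mathcal E},Y_n,W_r)\le\varepsilon L\qquad(t\in\mathcal F).$$

This entropy involves the answers of at most $T$ servers. By Lemma 5(ii), the same bound holds with $H_k$ in place of $H_r$, for every $k$. Using Lemma 5(ii) again and then Lemma 5(iv),

$$\begin{aligned}
H_1(W_k\mid A_{\mathcal E},Y_n,W_r)&=H_k(W_k\mid A_{\mathcal E},Y_n,W_r)\\
&\le H_k(A_{\mathcal F}\mid A_{\mathcal E},Y_n,W_r)\ \le\ |\mathcal F|\,\varepsilon L.
\end{aligned}$$

Consequently,

$$\begin{aligned}
KL=H_1(W_1,\dots,W_K)&\le H_1(A_{\mathcal E},Y_n,W_r)+K|\mathcal F|\,\varepsilon L\\
&\le D(\mathcal T)L+\sigma_nKL+L+K|\mathcal F|\,\varepsilon L.
\end{aligned}$$

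Dividing by $KL$ gives (10). ∎

**Proof of Theorem 2.** The lower bound on $C$ and part (a) were proved in Section 3.

For every constraint $(m,\mathcal F)$ of $\mathcal D(\mathbf s)$, the set $\mathcal R_m\setminus\mathcal F$ can be partitioned as in Proposition 7. The inequality $\varepsilon\ge0$ gives

$$D(\mathcal F)\ge1-\frac1{K_mR}.\tag{12}$$

The scaling argument used for Theorem 1 now yields $C\le C^*(\mathbf s)+\max_m1/K_m$.

For (b), suppose that $\max_{m,n}\sigma_{m,n}\le1-\delta$ along a subsequence, for some $\delta>0$. The download vectors are bounded because $R\to C^*(\mathbf s)>0$. Pass to a further subsequence on which $D\to D^*$.

By (12), $D^*\in\mathcal D(\mathbf s)$. Also $D^*([N])=1/C^*(\mathbf s)$, so $D^*$ is optimal. Some constraint $(m,\mathcal F)$ must have $D^*(\mathcal F)=1$, since otherwise $D^*$ could be scaled down.

The set $\mathcal R_m\setminus\mathcal F$ has $X_m+T_m+e$ elements. Partition it as in Proposition 7 with $|\mathcal T|=T_m\ge1$, and pick $n\in\mathcal T$. Along the subsequence, $\varepsilon\to0$ and $K_m\to\infty$. Inequality (10) then gives $\liminf\sigma_{m,n}\ge1$, a contradiction. ∎

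## 5. Scope

The results concern separately encoded messages, as in [1, 4–7]. They do not determine the exact capacity for finitely many messages, or the full storage–download trade-off for non-MDS codes. The scheme uses the field-size condition $q>M$, which [1] does not need.

The order $1/K$ of the error term in Theorem 1 cannot be improved for all parameters at once. When $M=1$, $\rho_1=N=X+c$ and $e=0$, we have $C^*=0$, while downloading all stored symbols has rate $c/(NK)$.
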